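\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pin}{Pin}

\title{Dealing Out a Pinnacle Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Nelson, Petersen, and Tenner characterized the sets that occur as pinnacle sets of permutations, and showed that a central binomial coefficient counts them. We obtain both halves of their theorem from one observation. Deal the letters of a permutation from largest to smallest, each into the first free odd position or the first free even position. Then the pinnacles are exactly the letters that took the farther of the two positions.
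\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$, and regard a permutation $w\in S_n$ as the word $w(1)\cdots w(n)$. A letter of $w$ is a \emph{pinnacle} if it has two neighbors and exceeds both. The pinnacles form the \emph{pinnacle set} $\Pin(w)$, and their positions are the \emph{peaks} of $w$.

\begin{example}
The permutation $896753421$ has peaks $2$, $4$, and $7$, and its pinnacle set is $\{4,7,9\}$.
\end{example}

Billey, Burdzy, and Sagan \cite{BBS} studied permutations with prescribed peaks. Davis, Nelson, Petersen, and Tenner \cite{DNPT} then turned from positions to values, beginning with the following notion and question.

\begin{defn}
A set is \emph{admissible} if it equals $\Pin(w)$ for some permutation $w$.
\end{defn}

\begin{question}
Which subsets of $[n]$ are admissible, and how many are there?
\end{question}

Their answer \cite[Theorem 1.8]{DNPT} is the subject of this note.

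\begin{thm}[Admissible pinnacle sets]\label{thm:main}
A nonempty set $S$ of integers with largest element $m$ is admissible exactly when $S\setminus\{m\}$ is admissible and $m>2|S|$. For each $m\ge2$, the number of admissible sets with largest element $m$ is $\binom{m-2}{\lfloor m/2\rfloor}$. For each $n\ge1$, the number of admissible subsets of $[n]$ is
\[
1+\sum_{m=3}^n\binom{m-2}{\lfloor m/2\rfloor}=\binom{n-1}{\lfloor (n-1)/2\rfloor}.
\]
\end{thm}

Earlier proofs come in two stages. The first constructs a canonical permutation for each admissible set and derives the characterization by induction \cite{DNPT}. The second is a separate enumeration. In \cite{DNPT} this is a bijection with lattice paths. Domagalski, Liang, Minnich, Sagan, Schmidt, and Sietsema \cite[Section 2]{DLMSSS} simplified it by introducing two classes of permutations, ``interleaved'' and ``right canonical,'' and showing by case analysis that the classes coincide. The shortest enumeration we know of is due to Gonz\'alez, Harris, Rojas Kirby, Smit Vega Garcia, and Tenner \cite[Proposition 3.11]{GHRST}. They insert and delete letters in the canonical permutations to get a two-parameter recurrence for the admissible subsets of $[n]$ with at most $d$ elements.

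In Section~\ref{sec:admissible}, a single construction replaces both stages. It produces a permutation for each admissible set, and the permutations it produces can be counted on sight, giving both binomial coefficients in the form stated. The proof uses no recurrence, no binomial identity, and no distinction between even and odd $n$, and it quotes no outside result.

For completeness, Section~\ref{sec:bounds} deduces the other result announced in \cite{DNPT}, namely their Theorem 1.9. We claim no new idea there. Let $p_S(n)$ be the number of $w\in S_n$ with $\Pin(w)=S$, and let $\mathrm{St}(a,b)$ be the number of partitions of an $a$-element set into $b$ blocks.

\begin{thm}[Bounds on $p_S(n)$]\label{thm:bounds}
If $n>2d\ge 2$ and $S\subseteq[n]$ is admissible of size $d$, then
\[
2^{n-d-1}\le p_S(n)\le d!\,(d+1)!\,2^{n-2d-1}\,\mathrm{St}(n-d,d+1),
\]
and each bound is attained.
\end{thm}

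\begin{rem}[Sources of the ideas]
The idea of representing pinnacle sets by interleaved permutations belongs to \cite{DLMSSS}. For odd $n$, our interleaved permutations are theirs read backwards, so the resulting bijection is also theirs. For even $n$ the definitions differ slightly. Condition (b) of Proposition~\ref{prop:main} is the known nonrecursive form of the characterization, stated in \cite[Theorem 1.2]{DLMSSS} as $s_i>2i$, and its necessity is the usual count of neighbors. The quantity $\Delta$ below plays the role of the height of the lattice path in \cite{DNPT}, measured from the line $y=-1/2$. Building a permutation one value at a time is a classical device; see Fran\c{c}on and Viennot \cite{FV}. Our contribution is the dealing rule with Lemma~\ref{lem:far}, and the short proof that results.
\end{rem}

\section{Admissible pinnacle sets}\label{sec:admissible}

\subsection{Dealing a permutation}

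Fix $n\ge1$. Call $w\in S_n$ \emph{interleaved} if $w(n)=1$ and $w(i)>w(i+2)$ for $1\le i\le n-2$.

\begin{defn}
Start with a row of empty cells, numbered $1,2,3,\ldots$ from left to right. A \emph{deal} writes the letters $n,n-1,\ldots,2$, in that order, each into the first empty odd cell or the first empty even cell. Of these two cells, the left one is \emph{near} and the right one is \emph{far}. A letter is called near or far according to the cell it takes. The deal is \emph{complete} if it fills cells $1,\ldots,n-1$.
\end{defn}

Every subset of $\{2,\ldots,n\}$ is the set of far letters of exactly one deal. Also, writing $1$ in cell $n$ identifies the complete deals with the interleaved permutations, since both amount to filling the cells of each parity in decreasing order.

\begin{example}
Here is the deal with $n=9$ and far letters $\{4,7,9\}$. The chosen cells are in bold.
\[
\begin{array}{l||cccccccc}
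\text{letter}&9&8&7&6&5&4&3&2\\ \hline
\text{near cell}&1&\mathbf{1}&3&\mathbf{3}&\mathbf{5}&6&\mathbf{6}&\mathbf{8}\\
\text{far cell}&\mathbf{2}&4&\mathbf{4}&6&6&\mathbf{7}&9&9
\end{array}
\]
It is complete, and gives the permutation $896753421$.
\end{example}

\begin{lemma}[Pinnacles are far letters]\label{lem:far}
The pinnacles of an interleaved permutation are the far letters of its deal.
\end{lemma}

\begin{proof}
The near cell is the first empty cell, so a near letter either begins the word or follows a larger letter. The two neighbors of the far cell have the parity of the near cell and do not precede it, so they are still empty. Thus a far letter ends up between two smaller letters. The letter $1$ is never a pinnacle.
\end{proof}

\subsection{Characterization and enumeration}

\begin{prop}[One permutation for each pinnacle set]\label{prop:main}
For $S\subseteq[n]$, the following are equivalent.
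\begin{enumerate}
\item[(a)] $S$ is admissible.
\item[(b)] $2\,|S\cap[k]|<k$ for every $k\ge1$.
\item[(c)] $S=\Pin(w)$ for exactly one interleaved $w\in S_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (c) implies (a). Next, suppose a permutation has $j\ge1$ pinnacles in $[k]$. These pinnacles, their right neighbors, and the left neighbor of the leftmost one are $2j+1$ distinct elements of $[k]$. So (a) implies (b).

Now assume (b), so that $1\notin S$. By Lemma~\ref{lem:far}, to get (c) we need only show that the deal with far letters $S$ is complete. Let $\Delta$ be the distance between the near and far cells. Initially $\Delta=1$. A far letter adds $2$ to $\Delta$, and a near letter subtracts $2$, except that it leaves $\Delta=1$ unchanged.

Suppose that the deal ends with $\Delta>1$, and let $k$ be the last letter dealt while $\Delta=1$. Then $k$ is far, and the exception never occurs among the $k-1$ letters $k,\ldots,2$. These letters increase $\Delta$ overall, so more than half of them are far. Hence $2\,|S\cap[k]|\ge k$, contrary to (b). So the deal ends with $\Delta=1$, which means that the filled cells form an initial segment. The deal is complete.
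\end{proof}

The theorem can now be read off.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of the asserted equivalence force $S$ to be a finite set of positive integers, so we may use (b). The inequalities with $k<m$ are the same for $S$ as for $S\setminus\{m\}$. Those for $S$ with $k\ge m$ amount to $m>2|S|$, and they imply the corresponding ones for $S\setminus\{m\}$. This is the characterization.

By (c), counting admissible subsets of $[n]$ is the same as counting interleaved permutations in $S_n$. Such a permutation is specified by a free choice of the $\lfloor n/2\rfloor$ letters of $\{2,\ldots,n\}$ that fill the odd cells among $1,\ldots,n-1$. This gives $\binom{n-1}{\lfloor n/2\rfloor}=\binom{n-1}{\lfloor (n-1)/2\rfloor}$ sets. For $n\ge2$, the letter $n$ lies in cell $1$ or $2$, and it is a pinnacle exactly when it is not among the chosen letters. This gives $\binom{n-2}{\lfloor n/2\rfloor}$ sets with largest element $n$. Finally, sorting the nonempty admissible subsets of $[n]$ by their largest element, which is at least $3$, gives the displayed sum.
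\end{proof}

\section{Bounds for $p_S(n)$}\label{sec:bounds}

The monotonicity below is due to Falque, Novelli, and Thibon \cite{FNT}, who also use the same exchange of letters. The two extreme values are computed essentially as in \cite{DNPT}.

\begin{lemma}[Raising pinnacles]\label{lem:raise}
If $S=\{s_1<\cdots<s_d\}$ and $T=\{t_1<\cdots<t_d\}$ are subsets of $[n]$ with $s_i\le t_i$ for all $i$, then $p_S(n)\le p_T(n)$.
\end{lemma}

\begin{proof}
If $S\ne T$, let $j$ be the largest $s_i$ with $s_i<t_i$. Then $j+1\in[n]\setminus S$. When $\Pin(w)=S$, the pinnacle $j$ is not adjacent to $j+1$, so exchanging these two letters preserves the peaks of $w$. This is an injection into the permutations with pinnacle set $(S\setminus\{j\})\cup\{j+1\}$. Repeat until $T$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Condition (b) with $k=s_i$ gives $2i+1\le s_i$, and clearly $s_i\le n-d+i$. By Lemma~\ref{lem:raise}, it suffices to show that the two bounds are the values of $p_S(n)$ at $M_d=\{3,5,\ldots,2d+1\}$ and at $\{n-d+1,\ldots,n\}$.

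Consider $M_d$, allowing $M_0=\emptyset$. If $n>2d+1$, then $n$ is not a pinnacle and so stands at one of the two ends. Thus $p_{M_d}(n)=2p_{M_d}(n-1)$. If $n=2d+1\ge3$, then the pinnacles fill all even positions. The non-pinnacle $2d$ is therefore smaller than each of its neighbors, so it stands at an end, next to $2d+1$. Removing or attaching this pair leaves the other pinnacles unchanged, so $p_{M_d}(2d+1)=2p_{M_{d-1}}(2d-1)$. Starting from $p_\emptyset(1)=1$, we get $p_{M_d}(n)=2^{n-d-1}$. In particular, $p_\emptyset(r)=2^{r-1}$.

A permutation has pinnacle set $\{n-d+1,\ldots,n\}$ exactly when these $d$ letters cut the others into $d+1$ nonempty words without pinnacles. There are $d!$ orders for the large letters, and $(d+1)!\,\mathrm{St}(n-d,d+1)$ ways to distribute the others among the words. The words can then be arranged in $2^{(n-d)-(d+1)}$ ways. The product is the upper bound.
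\end{proof}

\section{Further questions}

Admissible pinnacle sets of signed permutations are counted in \cite{GHRST} by a sum of products of binomial coefficients. We have not tried to extend our construction to that setting.

\begin{question}
Is there a dealing rule for signed permutations that yields exactly one permutation for each admissible pinnacle set, and makes their number evident?
\end{question}

\begin{thebibliography}{9}

\bibitem{BBS}
S.~Billey, K.~Burdzy, and B.~E. Sagan.
Permutations with given peak set.
\emph{J. Integer Seq.}, 16(6):Article 13.6.1, 2013.

\bibitem{DNPT}
R.~Davis, S.~A. Nelson, T.~K. Petersen, and B.~E. Tenner.
The pinnacle set of a permutation.
\emph{Discrete Math.}, 341:3249--3270, 2018. arXiv:1704.05494.

\bibitem{DLMSSS}
R.~Domagalski, J.~Liang, Q.~Minnich, B.~E. Sagan, J.~Schmidt, and A.~Sietsema.
Pinnacle set properties.
\emph{Discrete Math.}, 345, 2022. arXiv:2105.10388.

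\bibitem{FNT}
J.~Falque, J.-C. Novelli, and J.-Y. Thibon.
Pinnacle sets revisited.
arXiv:2106.05248.

\bibitem{FV}
J.~Fran\c{c}on and G.~Viennot.
Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi.
\emph{Discrete Math.}, 28:21--35, 1979.

\bibitem{GHRST}
N.~Gonz\'alez, P.~E. Harris, G.~Rojas Kirby, M.~Smit Vega Garcia, and B.~E. Tenner.
Pinnacle sets of signed permutations.
\emph{Discrete Math.}, 346, 2023. arXiv:2301.02628.

\end{thebibliography}

\end{document}
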